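\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Max}{Max}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Characterization of Hereditary Skew Group Rings over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the skew group ring $R*G$ of a commutative ring $R$ is hereditary in two situations: when $R$ is noetherian and $G$ is countable, and when $R$ has countably many idempotents and $G$ has no nonabelian free subgroup. In the second situation the answer depends on the dynamics of $G$ on the Pierce spectrum of $R$. We also characterize coherent skew Laurent rings over commutative von Neumann regular rings. As an application, the algebra of every minimal homeomorphism of the Cantor set is hereditary.
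\end{abstract}

\section{Introduction}

This paper concerns \textit{skew group rings}. If a group $G$ acts on a commutative ring $R$, the skew group ring $R*G$ is the free $R$-module with basis $G$, with multiplication determined by $gr=g(r)g$. Group rings and skew Laurent rings are examples. So are the Steinberg algebras \cite{Steinberg} of group actions on a Cantor set $X$, for which $R$ is the ring $C(X,k)$ of locally constant functions with values in a field $k$.

Dicks \cite{Dicks} determined all hereditary group rings. We consider the same problem for nontrivial actions. For finite groups acting on Dedekind domains the answer is tame ramification \cite{AR,Williamson}. For $G=\Z$ and $R$ noetherian it follows from the known formulas for the global dimension of skew Laurent rings \cite[Chapter 7]{MR}. General bounds and change of group theorems are found in \cite{Aljadeff,AlRo}, and von Neumann regular skew group rings are studied in \cite{AAR}. We know of no earlier criterion for general infinite groups acting on Dedekind domains, or for the rings $C(X,k)*\Z$.

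The \textit{inertia group} of a maximal ideal $\m$ of $R$ consists of the elements of its stabilizer $G_\m$ which act trivially on $R/\m$. We will see that the following conditions are always necessary.

\begin{itemize}
\item[(H1)] $R$ is hereditary.
\item[(H2)] If $R/\m$ has characteristic $p>0$, the inertia group of $\m$ has no element of order $p$.
\item[(H3)] Every maximal ideal of height one has a finite stabilizer.
\item[(H4)] $G$ acts on a tree with finite vertex stabilizers.
\end{itemize}

\begin{theorem}
Let $G$ be a countable group acting on a commutative noetherian ring $R$. Then $R*G$ is hereditary if and only if \textup{(H1)--(H4)} hold.
\end{theorem}

When $R$ is not noetherian a new condition appears. It involves the \textit{Pierce spectrum} $X$ of $R$, the Stone space of the Boolean algebra of idempotents. A \textit{minimal set} is a minimal nonempty closed $G$-invariant subset of $X$. The group acts \textit{properly} on an open invariant set if every compact subset $C$ of it satisfies $gC\cap C=\emptyset$ for all but finitely many $g$.

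\begin{theorem}
Let $R$ be a commutative ring with countably many idempotents, and let $G$ be a group without nonabelian free subgroups acting on $R$. Then $R*G$ is hereditary if and only if \textup{(H1)--(H3)} hold together with one of the following:
\begin{itemize}
\item[\textup{(a)}] $G$ is countable and locally finite;
\item[\textup{(b)}] $G$ is virtually infinite cyclic, $X$ has only finitely many minimal sets, and $G$ acts properly on the complement of their union.
\end{itemize}
\end{theorem}

This applies to all amenable groups. The meaning of properness is explained by a third result, which needs no countability assumption.

\begin{theorem}
Let $\Z$ act on a commutative von Neumann regular ring $R$. The following are equivalent: $R*\Z$ is coherent; $R*\Z$ is semihereditary; the union of the minimal sets of $X$ is closed and $\Z$ acts properly on its complement.
\end{theorem}

By Theorem 1.2, the ring $C(X,k)*\Z$ is hereditary for every minimal action, although $C(X,k)$ and $k\Z$ both have global dimension one already. Together with work of Nekrashevych \cite{Nek}, this gives finitely generated simple hereditary algebras of every Gelfand--Kirillov dimension at least two.

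Some countability hypothesis on $R$ is needed in Theorem 1.2, even for trivial actions \cite{Dicks}. When $R$ is not noetherian and $G$ contains a nonabelian free group, we obtain only the necessary conditions (H1)--(H4).

Section 2 collects background, and section 3 proves the necessity of all our conditions. Section 4 treats $G=\Z$. There we show that every relation among the rows of a matrix is a sum of relations of bounded length, and we deduce Theorem 1.3. Theorems 1.1 and 1.2 are proved in section 5, and section 6 contains applications.

All rings are nonzero and have an identity, $R$ is commutative, and $A=R*G$. Modules are left modules. The map $rg\mapsto g^{-1}r$ is an anti-automorphism of $A$, so the left and right versions of our properties agree. \textit{Regular} means von Neumann regular. Groups act on trees without inversions.

\section{Skew Group Rings}

The facts in this section are standard. We include short proofs, and refer to \cite{Aljadeff,Bergman,MR} for more information.

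\begin{lemma}\label{dim}
Let $H$ be a subgroup of $G$.\\
\textup{(1)} $\gldim R*H\leqslant\gldim A$.\\
\textup{(2)} Equality holds if $H$ has finite index and $\gldim A$ is finite.\\
\textup{(3)} If $G$ acts on a tree and $\gldim R*G_v\leqslant n$ for all vertices $v$, then $\gldim A\leqslant n+1$.
\end{lemma}

\begin{proof}
Put $B=R*H$. The ring $A$ is free over $B$ on both sides, and every $B$-module $N$ is a direct summand of $A\otimes_BN$. This gives (1).

If $n=\gldim A$ is finite, then some $\Ext^n_A(M,-)$ is nonzero and right exact. It is therefore nonzero on a free module $A\otimes_BF$. When the index is finite this module is isomorphic to $\Hom_B(A,F)$, so $\Ext_B^n(M,F)\neq0$. This gives (2).

For (3), tensor the augmented chain complex of the tree with an $A$-module $M$ over $\Z$. We get an exact sequence
\begin{equation}\label{tree}
0\to\bigoplus_eA\otimes_{R*G_e}M\to\bigoplus_vA\otimes_{R*G_v}M\to M\to0,
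\end{equation}
where $e$ and $v$ run over orbit representatives of edges and vertices. The first two terms have projective dimension at most $n$.
\end{proof}

Let $Q$ be the total quotient ring of $R$. For an $R$-module $M$ write $QM=Q\otimes_RM$. The kernel $\tau M$ of $M\to QM$ is the \textit{torsion submodule} of $M$.

\begin{lemma}\label{comm}
Suppose that $R$ is hereditary or regular.\\
\textup{(1)} $Q$ is regular and has the same idempotents as $R$.\\
\textup{(2)} A maximal ideal has height one if and only if it contains a non-zero-divisor. For a non-zero-divisor $a$, the module $R/aR$ has finite length.\\
\textup{(3)} A finitely presented $R$-module $M$ is the direct sum of a projective module and $\tau M$, and $\tau M$ has finite length.
\end{lemma}

\begin{proof}
If $R$ is regular, then $Q=R$ and everything is clear. Let $R$ be hereditary. The annihilator of $r\in R$ is generated by an idempotent $e$, and $r+e$ is a non-zero-divisor. Hence $rQ=(1-e)Q$, which proves (1).

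The localizations of $R$ at primes are fields or discrete valuation rings. By (1), the primes containing no non-zero-divisor are exactly the minimal ones. An ideal containing $a$ is projective, hence invertible and finitely generated. So $R/aR$ is noetherian of dimension at most zero, proving (2).

In (3) the $Q$-module $QM$ is projective. Thus $M/\tau M$ embeds in a free $R$-module and is projective. Then $\tau M$ is a finitely generated summand, and (2) applies.
\end{proof}

In this situation a torsion module $M$ is the direct sum of its primary components $M(\m)$, where $\m$ runs over the maximal ideals of height one. We identify $X$ with $\Max Q$. For $x\in X$ the \textit{stalk} $M_x=(Q/x)\otimes_RM$ is an exact functor of $M$.

The ring $A_Q=Q*G$ is an Ore localization of $A$. It is flat over $A$ on both sides, and it is hereditary if $A$ is. If $R$ has countably many idempotents, all ideals of $Q$ are countably generated, and so are all submodules of countably generated $Q$-modules. If $G$ is countable as well, all left ideals of $A_Q$ are therefore countably generated.

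\begin{lemma}\label{tame}
Assume \textup{(H2)} and let $H\leqslant G$ be finite. Then every $R*H$-module $M$ is a direct summand of $(R*H)\otimes_RM$. In particular $\gldim R*H=\gldim R$, and $R*H$ is regular if $R$ is. The same holds with $Q$ in place of $R$.
\end{lemma}

\begin{proof}
We claim that $\sum_{h\in H}h(c)=1$ for some $c\in R$. These sums form an ideal of $R^H$, over which $R$ is integral. So if the claim fails, they all lie in a maximal ideal $\m$ of $R$. Let $I$ be the inertia group of $\m$ in $H$. Choose $r\in R$ lying in all the other $H$-conjugates of $\m$, whose residue $\bar r\in R/\m$ has nonzero trace under $H_\m/I$. Then $\sum_hh(r)$ has residue $|I|\operatorname{Tr}(\bar r)\neq0$, a contradiction.

Now $v\mapsto\sum_hh\otimes ch^{-1}v$ is an $R*H$-linear section of the multiplication map $(R*H)\otimes_RM\to M$. The same $c$ works for $Q$.
\end{proof}

\begin{lemma}\label{torsion}
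Assume \textup{(H1)--(H3)}, and let $M$ be an $A$-module which is torsion over $R$. Then $M$ has projective dimension at most one. Moreover, the following are equivalent: $M$ is finitely generated; $M$ has finite length; all $M(\m)$ have finite length over $R$, and they vanish outside finitely many $G$-orbits.
\end{lemma}

\begin{proof}
We have $M=\bigoplus_\m A\otimes_{R*G_\m}M(\m)$, the sum being over orbit representatives. Each $R*G_\m$ is hereditary by Lemma \ref{tame}, which gives the first statement.

If $M$ is finitely generated, it is a quotient of $\bigoplus_gg\otimes N$ for a torsion $R$-module $N$ of finite length. The $\m$-component of this sum is $\bigoplus_gg\otimes N(g^{-1}\m)$, so (H3) gives the last condition. That condition implies finite length, because an $A$-submodule is determined by its components at the orbit representatives.
\end{proof}

\section{Necessary Conditions}

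We will use the Almost Stability Theorem of Dicks and Dunwoody \cite[III.8.5]{DD} in the following form. Let $Z$ be a nonempty set, and let $G$ act by translation on the functions $G\to Z$. Call two functions almost equal if they differ at finitely many points. Then every $G$-stable almost equality class is the vertex set of a $G$-tree. Our deduction of (H4) follows their argument for group rings.

\begin{proposition}\label{nec}
If $A$ is hereditary, then \textup{(H1)--(H4)} hold.
\end{proposition}

\begin{proof}
By Lemma \ref{dim}, $R*H$ is hereditary for every subgroup $H$. Taking $H=1$ gives (H1).

Suppose that $g$ has order $p=\operatorname{char}R/\m$ and lies in the inertia group of $\m$. Put $B=R*\langle g\rangle$ and $\nu=\sum_{i<p}g^i$. The surjection $B\to B\nu$ has a section. The image of $\nu$ under it is fixed by left multiplication by $g$, so it equals $\nu c$ with $c\in R$. From $\nu c\nu=\nu$ we get $\sum_{i<p}g^i(c)=1$. This is impossible modulo $\m$, so (H2) holds.

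Let $\m$ have height one, and let $a\in\m$ be a non-zero-divisor. Suppose that $H=G_\m$ is infinite. Put $B=R*H$, and let $K$ be the kernel of the map $B\to R/\m$, $rh\mapsto\bar r$. This is a proper left ideal containing $a$ and all $h-1$. Since $QK=Q*H$, every homomorphism $K\to B$ is right multiplication by some $q\in Q*H$. The class of $q$ in $(Q*H)/B$ is $H$-invariant and has finite support, so $q\in B$. The dual basis lemma now gives $a=\sum_jaq_jk_j$ with $q_j\in B$ and $k_j\in K$. Cancelling $a$ yields $1\in K$. This contradiction proves (H3).

Finally let $\omega$ be the kernel of $A\to R$, $rg\mapsto r$. Choose a free module $F$ and maps $i:\omega\to F$ and $p:F\to\omega$ with $pi=1$. If $Z$ is the $R$-span of a basis of $F$, then $F=\bigoplus_ggZ$ is the $G$-module of finitely supported functions $G\to Z$. The map $d(g)=i(g-1)$ satisfies $d(gh)=d(g)+gd(h)$. Hence the function $v(h)=-d(h)(h)$ satisfies $gv-v=d(g)$. Thus $v+F$ is $G$-stable, and it is the vertex set of a $G$-tree. The map
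\[
v+F\to A\setminus\{0\},\qquad v+f\mapsto1+p(f)
\]
is equivariant. Nonzero elements of $A$ have finite stabilizers under left multiplication, so (H4) holds.
\end{proof}

\begin{lemma}\label{groups}
A group which satisfies \textup{(H4)} and has no nonabelian free subgroup is either countable and locally finite, or virtually infinite cyclic.
\end{lemma}

\begin{proof}
A group without nonabelian free subgroups which acts on a tree fixes a vertex, fixes an end, or preserves a line \cite{PV}. In the first and last cases $G$ is finite or virtually infinite cyclic.

Suppose that $G$ fixes the end of a ray $v_0,v_1,\ldots$. The kernel $N$ of the translation homomorphism $G\to\Z$ is the union of the finite groups $G_{v_0}\leqslant G_{v_1}\leqslant\cdots$. If $N=G$ we are done. Otherwise some element translates a tail of the ray. Then the orders of these groups are bounded, and $N$ is finite.
\end{proof}

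We turn to the dynamical conditions.\\

\noindent\textbf{Convention:} \textit{Until the end of section 4, $G=\langle t\rangle$ is infinite cyclic. We write $T$ for the action of $t^{-1}$ on ideals and on $X$, and $\Omega$ for the union of the minimal sets of $X$.}\\

If $V$ is an $R$-submodule of an $A$-module, then multiplication by $t^n$ identifies the stalk $V_{T^nx}$ semilinearly with $(t^nV)_x$.

\begin{definition}
The action has property \textup{(P)} if $\Omega$ is closed and $G$ acts properly on $X\setminus\Omega$.
\end{definition}

\begin{proposition}\label{dyn}
Let $R$ be regular.\\
\textup{(1)} If $A$ is coherent, then the action has property \textup{(P)}.\\
\textup{(2)} If $A$ is hereditary, then $X$ has only finitely many minimal sets.
\end{proposition}

\begin{proof}
(1) Let $U\subseteq X$ be clopen, with idempotent $e$. We claim that the gaps between consecutive visits of an orbit to $U$ are bounded by a number $N_U$ independent of the orbit.

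The left annihilator $K$ of $(1-t^{-1})(1-e)$ is finitely generated. So for some $N_U$ it is spanned over $R$ by elements involving at most $N_U$ consecutive powers of $t$. By exactness of stalks, $K_x$ consists of the finite sums $\sum a_nt^n$ over $R/x$ with $a_n=a_{n+1}$ whenever $T^nx\notin U$. Let $0$ and $m>0$ be consecutive times at which $x$ visits $U$. Then $t+\cdots+t^m\in K_x$, so one of the spanning elements has $a_1\neq0$ at $x$. It also has $a_1=\cdots=a_m$. Hence $m\leqslant N_U$, as claimed.

Let $\Omega'$ be the set of points $x$ such that $\{n:T^nV\cap V\neq\emptyset\}$ is infinite for every neighborhood $V$ of $x$. It is closed and contains $\Omega$. Let $x\in\Omega'$ and let $U$ be a clopen neighborhood of $x$. Every neighborhood of $x$ contains a point of $U$ which returns to $U$ at a positive time, and hence at a time at most $N_U$. As $\bigcup_{n=1}^{N_U}T^{-n}U$ is closed, it contains $x$. Since $U$ is arbitrary, $x$ returns to each clopen neighborhood infinitely often, and it does so with bounded gaps. By Birkhoff's theorem such a point lies in a minimal set. Thus $\Omega=\Omega'$ is closed.

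A compact subset of $X\setminus\Omega$ is covered by finitely many clopen sets $V$ for which $\{n:T^nV\cap V\neq\emptyset\}$ is finite. Let $U$ be their union. There is a number $c$ such that every orbit visits $U$ at most $c$ times. Then $T^nU\cap U=\emptyset$ for $|n|>cN_U$, which proves (P).

(2) Let $\bar R$ be the quotient of $R$ with spectrum $\Omega$. The functor $\bar R\otimes_R-$ takes an $A$-projective resolution of an $\bar R*G$-module to an $\bar R*G$-projective resolution of the same module. So $\bar R*G$ is hereditary, and we may assume that $X=\Omega$.

For $U$ clopen, $\bigcup_nT^nU=\bigcup_{|n|\leqslant N_U}T^nU$ is now clopen. Hence invariant idempotents separate the minimal sets. If there are infinitely many minimal sets, we can choose nonzero orthogonal invariant idempotents $e_1,e_2,\ldots$. They are central in $A$. Put $K=A(1-t)+\sum_jAe_j$.

Since $K$ is projective, it has an endomorphism $f$ which fixes $1-t$ and whose image lies in a finitely generated submodule. Then
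\[
(1-t)f(e_j)=f(e_j(1-t))=(1-t)e_j.
\]
As $1-t$ is not a zero divisor, $f$ is the identity. So $K=A(1-t)+\sum_{j\leqslant n}Ae_j$ for some $n$. Applying the map $rt^i\mapsto r$ gives $e_{n+1}\in\sum_{j\leqslant n}Re_j$, which is false.
\end{proof}

\section{Modules over Skew Laurent Rings}

Let $\phi:E\to F$ be a homomorphism of finitely generated free $A$-modules. Write $E_0$ for the $R$-span of a basis of $E$, and put $E[a,b]=\bigoplus_{n=a}^bt^nE_0$. Define $F[a,b]$ in the same way. After multiplying the basis of $F$ by a power of $t$, we have
\[
\phi(E[a,b])\subseteq F[a,b+N]
\]
for some $N\geqslant1$ and all $a\leqslant b$. For an $R$-module $\Lambda$, a \textit{relation over $\Lambda$} is an element of the kernel of $\Lambda\otimes_R\phi$. It is \textit{supported on $[a,b]$} if it lies in $\Lambda\otimes_RE[a,b]$.

The next proposition is the main step. Shortening a sequence from one of its ends is familiar from the theory of convolutional codes \cite{FT}. Here property (P) guarantees that a long relation can be shortened from at least one end.

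\begin{proposition}\label{short}
Suppose that $R$ is regular, or that \textup{(H1)} and \textup{(H3)} hold. Suppose also that the action has property \textup{(P)}. Then there is a number $\ell$ such that every relation, over every $R$-module $\Lambda$, is a sum of relations supported on intervals $[a,a+\ell]$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} For $m\geqslant1$ let $\alpha_m:E[0,m]\to F[0,m]$ be $\phi$ followed by the projection. Put
\[
Z_m=\ker\alpha_m,\qquad Z_m'=Z_m\cap E[1,m],\qquad Z_m''=\ker\phi\cap E[0,m],
\]
and $D_m=Z_m/(Z'_m+Z''_m)$. These $R$-modules are finitely presented since $R$ is coherent.

Let $L_m$ and $L''_m$ be the projections of $Z_m$ and $Z''_m$ to $E_0$. Then $D_m\cong L_m/L''_m$. Clearly $L''_m\subseteq L''_{m+1}$, and truncation gives $L_{m+1}\subseteq L_m$. So $D_{m+1}$ is a subquotient of $D_m$, and the closed sets
\[
C_m=\{x\in X:(D_m)_x\neq0\}
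\]
decrease with $m$.

\textbf{Step 2.} We show that some $C_m$ is disjoint from $\Omega$. The modules
\[
P_m=\phi(E[-m,0])\cap F[1,N]
\]
are finitely generated and increase with $m$. Since $Q$ is regular, $QP_m$ is a direct summand of $QF[1,N]$. Hence the functions $p_m(x)=\dim(P_m)_x$ are locally constant and uniformly bounded. We have $D_m\cong\phi(Z_m)/\phi(Z_m')=t^mP_m/t^mP_{m-1}$, and therefore
\[
\dim(D_m)_x=p_m(T^mx)-p_{m-1}(T^mx).
\]

Let $x$ lie in a minimal set $Y$. The maximum of all $p_m(y)$, for $m\geqslant1$ and $y\in Y$, is attained by some $p_{m_0}$ on a nonempty open subset $V$ of $Y$. Choose $m>m_0$ with $T^mx\in V$. The formula shows that $x\notin C_m$. Since $\Omega$ is compact, the assertion follows. Fix $m$ with $C_m\cap\Omega=\emptyset$.

\textbf{Step 3.} Let $W$ be the set of maximal ideals $\m$ of $R$ for which $(D_m)_\m\neq0$ or $(\coker\alpha_m)_\m$ is not flat. Let $\Lambda$ be an $R_\m$-module, and let $z$ be a relation over $\Lambda$ supported on $[a,b]$. We claim that if $T^a\m\notin W$, then some relation supported on $[a,a+m]$ has the same component as $z$ in degree $a$.

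After translation we may assume $a=0$. The truncation of $z$ to $[0,m]$ lies in the kernel of $\Lambda\otimes\alpha_m$. By flatness this kernel is the image of $\Lambda\otimes Z_m$. Since $(D_m)_\m=0$, it is the sum of the images of $\Lambda\otimes Z'_m$ and $\Lambda\otimes Z_m''$. The summand from $\Lambda\otimes Z_m''$ is the required relation.

Now repeat Steps 1--3 with $t^{-1}$ in place of $t$. We obtain a number $m'$ and a set $W'$ with the following property. If $T^b\m\notin W'$, then some relation supported on $[b-m',b]$ has the same component as $z$ in degree $b$.

\textbf{Step 4.} Let $\pi:\Max R\to X$ be the natural equivariant map. By Step 2 and Lemma \ref{comm}(3),
\[
W\cup W'\subseteq\pi^{-1}(C)\cup\Sigma,
\]
where $C\subseteq X\setminus\Omega$ is compact and $\Sigma$ is a finite set of maximal ideals of height one. Enlarging $C$, we may assume that $\pi(\Sigma)\subseteq\Omega$. Then no orbit meets both $\pi^{-1}(C)$ and $\Sigma$. For large $n$ we have $T^nC\cap C=\emptyset$ by (P), and $T^n\Sigma\cap\Sigma=\emptyset$ by (H3). So there is $\ell\geqslant\max(m,m')$ with $T^nW\cap W'=\emptyset$ for all $n>\ell$.

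The conclusion can be checked after localization, so let $\Lambda$ be an $R_\m$-module. Consider a relation supported on $[a,b]$ with $b-a>\ell$. Then $T^a\m\notin W$ or $T^b\m\notin W'$. By Step 3 we can subtract a relation of the required form and obtain one supported on $[a+1,b]$ or on $[a,b-1]$. Induction on $b-a$ completes the proof.
\end{proof}

\begin{corollary}\label{coh}
Under the same hypotheses $A$ is coherent, and $\tau M$ is a finitely generated $A$-module for every finitely presented $A$-module $M$.
\end{corollary}

\begin{proof}
Taking $\Lambda=R$, we see that $\ker\phi$ is generated over $A$ by the finitely generated $R$-module $\ker\phi\cap E[0,\ell]$. So $A$ is coherent.

Now let $M=\coker\phi$ and $\Lambda=Q/R$. By the snake lemma, the $A$-module of relations over $\Lambda$ maps onto $\tau M$. Hence $\tau M$ is generated by the images of the relations supported on $[0,\ell]$. These images come from the torsion submodule of $\coker(E[0,\ell]\to F[0,\ell+N])$, which has finite length by Lemma \ref{comm}.
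\end{proof}

\begin{proof}[Proof of Theorem 1.3]
Apply (\ref{tree}) to the action of $\Z$ on a line. All $R$-modules are flat, so $A$ has weak global dimension at most one. It is thus semihereditary if and only if it is coherent. By Proposition \ref{dyn} and Corollary \ref{coh}, coherence is equivalent to (P).
\end{proof}

To pass to arbitrary left ideals we use bound modules in the sense of Cohn \cite{Cohn}. An $A$-module $M$ is \textit{bound} if $\Hom_A(M,A)=0$.

\begin{lemma}\label{bound}
Let $R$ be regular, and let $M$ be a finitely presented bound $A$-module. Then every stalk of $M$ is finite dimensional. If every minimal set contains a point $x$ with $M_x=0$, then $M=0$.
\end{lemma}

\begin{proof}
Write $M=\coker\phi$. We claim that the composite $E\to F\to F[a,b]$ is onto for all $a\leqslant b$. Only $E[a-N,b]$ contributes to its image, so its cokernel is a finitely presented, hence projective, $R$-module. If this cokernel is nonzero, there is a nonzero $R$-linear map $\lambda:F\to R$ which factors through $F[a,b]$ and kills $\phi(E)$. Then
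\[
v\mapsto\sum_nt^n\lambda(t^{-n}v)
\]
induces a nonzero $A$-linear map $M\to A$. This contradiction proves the claim.

Let $V$ be the image of $F[1,N]$ in $M$. By the claim, $F[a,b]$ is contained in $\phi(E)+F[a-N,a-1]+F[b+1,b+N]$. So its image in $M$ lies in
\begin{equation}\label{window}
t^{a-N-1}V+t^bV.
\end{equation}
Hence $\dim M_x\leqslant2N\operatorname{rank}F$ for all $x$.

Under the last hypothesis, the open set $U=\{x:V_x=0\}$ meets every minimal set. Both limit sets of any orbit contain minimal sets. So every point $x$ visits $U$ at arbitrarily large positive and negative times. Thus (\ref{window}) has zero stalk at $x$ for a sequence of intervals $[a,b]$ exhausting $\Z$. It follows that $M_x=0$ for all $x$.
\end{proof}

\begin{proposition}\label{reg}
Let $R$ be regular with countably many idempotents. If the action has property \textup{(P)} and $X$ has only finitely many minimal sets, then $A$ is hereditary.
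\end{proposition}

\begin{proof}
By Theorem 1.3, $A$ is semihereditary on both sides. For a finitely presented module $M$, let $b(M)$ be the intersection of the kernels of all maps $M\to A$. The right module $\Hom_A(M,A)$ is finitely generated, so $M/b(M)$ embeds in a free module and is projective. Therefore $b(M)$ is a direct summand of $M$. It is finitely presented and bound, and it contains every bound submodule of $M$.

Choose points $x_1,\ldots,x_r$, one in each minimal set, and put $\delta(B)=\sum_i\dim B_{x_i}$. By Lemma \ref{bound}, $\delta$ is finite on finitely presented bound modules. If $B\subsetneq B'$ are two such modules, the same lemma applied to $B'/B$ gives $\delta(B)<\delta(B')$.

Let $K$ be a left ideal. Call a finitely generated submodule $P\subseteq K$ \textit{split} if $P'/P$ is projective for all finitely generated $P'$ with $P\subseteq P'\subseteq K$. We claim that every finitely generated $L\subseteq K$ lies in a split submodule.

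For finitely generated $L'$ between $L$ and $K$ we have $b(L'/L)\subseteq b(A/L)$. So we can choose $L'$ with $\delta(b(L'/L))$ maximal. Write $b(L'/L)=P/L$. If $L'\subseteq L''\subseteq K$ and $L''$ is finitely generated, then $b(L''/L)=P/L$ by maximality, and so $L''/P$ is projective. Every $P'/P$ as above is a finitely generated submodule of such a module. Hence $P$ is split.

Since $K$ is countably generated, it is the union of a chain $P_1\subseteq P_2\subseteq\cdots$ of split submodules. Then $K\cong P_1\oplus\bigoplus_nP_{n+1}/P_n$ is projective.
\end{proof}

\section{Hereditary Skew Group Rings}

The group $G$ is again arbitrary. Both main theorems use the following way of descending from $Q$ to $R$.

\begin{proposition}\label{descent}
Suppose that $G$ is countable, $R$ has countably many idempotents, and \textup{(H1)--(H3)} hold. Suppose further that\\
\textup{(i)} $A_Q$ is hereditary, and\\
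\textup{(ii)} $\tau M$ is finitely generated for every finitely presented $A$-module $M$.\\
Then $A$ is hereditary.
\end{proposition}

\begin{proof}
Torsion modules have flat dimension at most one by Lemma \ref{torsion}. So do $A_Q$-modules, viewed over $A$, by (i). The sequences
\[
0\to\tau M\to M\to M/\tau M\to0,\qquad 0\to M/\tau M\to QM\to(Q/R)\otimes_RM\to0
\]
now show that $A$ has weak global dimension at most one. So submodules of flat $A$-modules are flat.

Let $N$ be a finitely generated torsion-free $A$-module such that $QN$ is projective over $A_Q$. We claim that $N$ is projective. It is flat because it embeds in $QN$. Write $N=F/Z$ with $F$ free of finite rank. Then $QZ$ is finitely generated over $A_Q$, so $QZ=QZ_0$ for a finitely generated $Z_0\subseteq Z$. By (ii), $Z/Z_0=\tau(F/Z_0)$ is finitely generated. Thus $N$ is finitely presented and flat, which proves the claim.

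Let $K$ be a left ideal of $A$. The left ideal $QK$ of $A_Q$ is projective and countably generated. Over a semihereditary ring, projective modules are direct sums of finitely generated ones \cite{Albrecht}. So $QK=P_1\oplus P_2\oplus\cdots$ with all $P_n$ finitely generated. Put $K_0=0$ and $K_n=K\cap(P_1\oplus\cdots\oplus P_n)$.

Choose a finitely generated $L\subseteq K_n$ with $QL=QK_n$. Then $K_n/L$ lies in $\tau(A/L)$, which has finite length by (ii) and Lemma \ref{torsion}. Hence $K_n$ is finitely generated. By the claim each $K_n/K_{n-1}$ is projective, and so is $K=\bigcup_nK_n$.
\end{proof}

We can now establish Theorem 1.1. The presentation used in its proof is the usual linearization over a tree; compare \cite{Waldhausen}.

\begin{theorem}
Let $G$ be a countable group acting on a commutative noetherian ring $R$. Then $R*G$ is hereditary if and only if \textup{(H1)--(H4)} hold.
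\end{theorem}

\begin{proof}
\textbf{The if part.} We check the hypotheses of Proposition \ref{descent}. The ring $Q$ is a finite product of fields. So $Q*H$ is semisimple for finite $H$ by Lemma \ref{tame}, and (i) follows from (H4) and Lemma \ref{dim}(3).

A finitely presented $A$-module is induced from a finitely presented module over $R*H$, with $H$ finitely generated, and induction commutes with $\tau$. By (H4), $H$ is the fundamental group of a finite graph of finite groups, so it has a free subgroup of finite index \cite[II.2.6]{Serre}. Restriction to that subgroup preserves finite presentation. To prove (ii) we may therefore assume that $G$ is free on $s_1,\ldots,s_r$.

Let $M$ have finitely many generators $v_j$ and finitely many defining relations, involving only words of length at most $n$. Let $V\subseteq M$ be the $R$-span of all $wv_j$ with $|w|\leqslant n$, and put $V_i=V\cap s_i^{-1}V$. Let $M'$ be the cokernel of
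\[
\bigoplus_iA\otimes_RV_i\to A\otimes_RV,\qquad1\otimes v\mapsto1\otimes v-s_i^{-1}\otimes s_iv.
\]
In $M'$ we have $1\otimes wv_j=w\otimes v_j$ for $|w|\leqslant n$, by induction on $|w|$. So the elements $1\otimes v_j$ generate $M'$ and satisfy the defining relations of $M$. Hence the natural map $M'\to M$ is an isomorphism.

As an $R$-module, $M'$ is obtained by gluing the modules $g\otimes V$ along the edges of the Cayley tree of $G$. Enumerate the vertices so that each initial segment spans a subtree. Adding a vertex is a pushout along an injective map. So $M$ is the union of a chain of $R$-submodules with one factor $g\otimes N_g$ for each $g\in G$, where $N_g$ is one of the modules $V$, $V/V_i$, $V/s_iV_i$.

The torsion submodules of these finitely many noetherian modules have finite length, and are supported on a finite set $\Sigma$. The length of $(\tau M)(\m)$ is at most the sum of the lengths of the modules $(\tau N_g)(g^{-1}\m)$. This sum is zero unless $\m\in G\Sigma$, and it is finite by (H3). Lemma \ref{torsion} now gives (ii).

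\textbf{The only if part.} This is Proposition \ref{nec}.
\end{proof}

Next comes Theorem 1.2.

\begin{theorem}
Let $R$ have countably many idempotents, and let $G$ have no nonabelian free subgroup. Then $R*G$ is hereditary if and only if \textup{(H1)--(H3)} hold together with one of the conditions \textup{(a)} and \textup{(b)} of Theorem 1.2.
\end{theorem}

\begin{proof}
When $G$ is virtually infinite cyclic, fix an infinite cyclic normal subgroup $\langle t\rangle$ of finite index. The minimal sets of $G$ are the finite unions $GY$, where $Y$ is a minimal set of $\langle t\rangle$. So the two groups have the same set $\Omega$. The conditions on $X$ in (b) hold for $G$ if and only if they hold for $\langle t\rangle$, and they imply (P).

\textbf{The if part.} Again we apply Proposition \ref{descent}.

In case (a), $A_Q$ is a directed union of regular rings by Lemma \ref{tame}, so it is regular. Its left ideals are countably generated, hence projective. This is (i). A finitely presented $A$-module is induced from a finitely presented $R*H$-module $M_0$ with $H$ finite. Its torsion submodule is induced from $\tau M_0$, which has finite length by Lemma \ref{comm}. This is (ii).

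In case (b), $Q*\langle t\rangle$ is hereditary by Proposition \ref{reg}. The group $G$ acts on a line with finite stabilizers, and $Q$ is hereditary. So $A_Q$ has finite global dimension by Lemmas \ref{dim}(3) and \ref{tame}, and (i) follows from Lemma \ref{dim}(2). A finitely presented $A$-module is finitely presented over $R*\langle t\rangle$, so (ii) follows from Corollary \ref{coh}.

\textbf{The only if part.} Proposition \ref{nec} gives (H1)--(H4). By Lemma \ref{groups}, either (a) holds or $G$ is virtually infinite cyclic. In the second case $Q*\langle t\rangle$ is hereditary, being a localization of $R*\langle t\rangle$. Proposition \ref{dyn} then gives (b).
\end{proof}

\section{Application to Cantor Systems}

Let $k$ be a field and let $X$ be a nonempty compact metrizable totally disconnected space. The ring $C(X,k)$ is regular, has countably many idempotents, and has Pierce spectrum $X$. It satisfies (H1), and (H3) is vacuous.

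\begin{corollary}\label{cantor}
For an action of $\Z$ on $X$, the ring $C(X,k)*\Z$ has global dimension one if there are finitely many minimal sets and the action is proper on the complement of their union. Otherwise it has global dimension two.
\end{corollary}

\begin{proof}
The dimension is at most two by Lemma \ref{dim}(3). It is not zero, since $1-t$ is neither a unit nor a zero divisor. Now apply Theorem 1.2.
\end{proof}

\begin{corollary}
Let $k$ have characteristic zero, and let a countable amenable group $G$ act minimally on $X$. Then $C(X,k)*G$ is hereditary if and only if $G$ is locally finite or virtually cyclic.
\end{corollary}

\begin{proof}
Condition (H2) is vacuous, and $X$ is the only minimal set.
\end{proof}

\begin{corollary}
Over every field there are finitely generated simple hereditary algebras of every Gelfand--Kirillov dimension at least two.
\end{corollary}

\begin{proof}
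Nekrashevych \cite{Nek} showed that the algebras $C(X,k)*\Z$ of infinite minimal subshifts are finitely generated and simple, and that they realize all these dimensions. They are hereditary by Corollary \ref{cantor}.
\end{proof}

Finally we illustrate that neither condition in Corollary \ref{cantor} implies the other.

\begin{example}
Let $\overline\Z=\Z\cup\{\pm\infty\}$, with the translation action. Then $C(\overline\Z,k)*\Z$ is hereditary. The diagonal action on $\overline\Z\times\overline\Z$ has four minimal sets, all of them fixed points. The compact set $(\{0\}\times\overline\Z)\cup(\overline\Z\times\{0\})$ avoids them and meets all of its translates. So the ring of this action is not even coherent.
\end{example}

\begin{example}
Let $\Z$ act on the $p$-adic integers through multiplication by $1+p$. The action is isometric, so every point lies in a minimal set. It preserves the valuation, so there are infinitely many minimal sets. The ring of this action is semihereditary and has global dimension two.
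\end{example}

\end{document}
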